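\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\gw}{\mathcal{T}^{\mathbf{gw}}}
\newcommand{\gwn}{\gw_n}
\newcommand{\tset}{\mathfrak{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\widehat{\mathbb{E}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\inlaw}{\xrightarrow{\,d\,}}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the Poisson approximation for large fringe subtrees
in conditional Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

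\begin{abstract}
We give a short proof of the theorem of Cai and Devroye that counts of large
fringe subtrees in a Galton-Watson tree of size $n$ are close to Poisson in
total variation. The proof uses only the cycle lemma, the classical local limit
theorem and the Stein-Chen equation. It computes no mean or variance in the
conditional tree, so it needs none of the second-order local estimates behind
the arguments of Cai and Devroye. It applies to every set of trees of size
$k\le n/4$, however large the expected count, and gives the error bound
$O(k^{-1/4})$.
\end{abstract}

\section{Introduction}

In this paper, we revisit the Poisson approximation of Cai and Devroye
\cite{CD16,CD17} for the number of large fringe subtrees in a conditional
Galton-Watson tree. Our aim is one short argument that covers both a single
shape and an arbitrary set of shapes of the same size.

Trees are rooted, ordered and unlabeled, and the size $|T|$ of a tree $T$ is its
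number of nodes. A node $v\in T$ and its descendants form the \emph{fringe
subtree} $T_v$. We write $\gw$ for the Galton-Watson tree with offspring
distribution $\xi$, and $\gwn$ for this tree conditioned to have size $n$. Only
values of $n$ with $\Prob(|\gw|=n)>0$ are considered. For background, see
Janson \cite{J12}. Our standing assumption is the following.

\begin{condition}\label{cond}
The offspring distribution satisfies $\E\xi=1$ and
$0<\sigma^2:=\Var\xi<\infty$.
\end{condition}

We use the following notation:
\begin{itemize}[label={$\cdot$},leftmargin=*,itemsep=0pt]
\item $\tset_k$ --- the trees with $k$ nodes
\item $\pi(\cA)$ --- the probability that $\gw$ lies in a set of trees $\cA$
\item $N_{\cA}(\gwn)$ --- the number of nodes of $\gwn$ whose fringe subtree
lies in $\cA$
\item $\pi(T)$, $N_T(\gwn)$ --- the same quantities for $\cA=\{T\}$
\item $\Po(\lambda)$ --- a Poisson variable with mean $\lambda$
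\item $\dtv(X,Y)$ --- the total variation distance
$\sup_B|\Prob(X\in B)-\Prob(Y\in B)|$
\item $C$ --- a constant that depends only on the law of $\xi$ and may change
between occurrences
\end{itemize}

For a fixed tree $T$, the count $N_T(\gwn)$ satisfies a law of large numbers
(Aldous \cite{A91}, Janson \cite{J12}) and a central limit theorem (Janson
\cite{J16}). Cai and Devroye let $T$ grow with $n$ and obtained the following.

\begin{theorem}[Cai and Devroye \cite{CD16,CD17}]\label{thm:tree}
Under Condition \ref{cond}, if $k_n\to\infty$ and $k_n=o(n)$, then
\[
\sup_{T\in\tset_{k_n}}\dtv\bigl(N_T(\gwn),\Po(n\pi(T))\bigr)\to0 .
\]
Consequently, for $T_n\in\tset_{k_n}$ and $\lambda_n:=n\pi(T_n)$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\lambda_n\to0$ implies $\Prob(N_{T_n}(\gwn)=0)\to1$;
\item $\lambda_n\to\mu\in(0,\infty)$ implies $N_{T_n}(\gwn)\inlaw\Po(\mu)$;
\item $\lambda_n\to\infty$ implies
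$(N_{T_n}(\gwn)-\lambda_n)/\sqrt{\lambda_n}\inlaw\mathcal N(0,1)$.
\end{enumerate}
\end{theorem}

Their preprint also states a stronger version for sets of trees, with a sketch
of a proof.

\begin{theorem}[stated in \cite{CD16}]\label{thm:set}
Under the assumptions of Theorem \ref{thm:tree},
\[
\sup_{\cA\subseteq\tset_{k_n}}\dtv\bigl(N_{\cA}(\gwn),\Po(n\pi(\cA))\bigr)\to0,
\]
and (i)--(iii) hold with arbitrary sets $\cA_n\subseteq\tset_{k_n}$ in place of
the trees $T_n$.
\end{theorem}

We deduce both theorems from one inequality.

\begin{theorem}\label{thm:rate}
Under Condition \ref{cond}, for all $1\le k\le n/4$ and all
$\cA\subseteq\tset_k$,
\[
\dtv\bigl(N_{\cA}(\gwn),\Po(n\pi(\cA))\bigr)\le C\sqrt{k\,\pi(\cA)}\le Ck^{-1/4}.
\]
\end{theorem}

The first proof of Theorem \ref{thm:tree} builds an exchangeable pair by
switching subtrees \cite{CD16}. The journal version \cite{CD17} has the simplest
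earlier proof known to us. It observes that $N_T(\gwn)$ is binomial once the
number of fringe subtrees of size $k=|T|$ is given. Both proofs then need the
mean and the variance of that number in $\gwn$, and this is their hard part. The
local limit theorem determines the relevant ratios of probabilities only up to
$o(1)$, whereas for slowly growing $k$ the mean calls for an error of about
$n^{-1/2}$ and the variance for a cancellation down to about $n^{-1}$. These
finer estimates are imported from Janson \cite[Lemmas 5.2 and 6.2]{J16}.
Moreover, the binomial argument has the error term $\pi(\cA)/\pi(\tset_k)$, which
equals $1$ for $\cA=\tset_k$, so it does not yield Theorem \ref{thm:set}.

There are two recent related works. Berzunza Ojeda, Holmgren and Janson
\cite{BHJ26} compare four methods for trees with given degrees. By conditioning
on the degrees, they obtain results for $\gwn$, including a version of Theorem
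\ref{thm:tree} that allows infinite variance. Kortchemski and Vetter \cite{KV26}
apply the Stein-Chen method to the cyclic degree sequence, as we do, and treat
much more general patterns. Their general theorem gives total variation
approximation when the mean is bounded and a law of large numbers when it
diverges. We know of no complete earlier proof of Theorem \ref{thm:set}. For
Stein's method applied to binary search trees and recursive trees, see Holmgren
and Janson \cite{HJ15}.

Our proof keeps two ideas from \cite{CD16}. One is switching, which we use only
as the identity \eqref{eq:switch} below. The other, from the sketch in
\cite[Section 3.1]{CD16}, is to compare fringe subtrees with blocks of $k$
consecutive degrees that sum to $k-1$. The simplification comes from centering
every count at its \emph{unconditional} mean. The error is then bounded by
expectations of non-negative variables, each involving at most three quarters of
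the degrees. For such a variable, dropping the conditioning costs only a
constant factor, and what remains is a calculation with independent variables.
Absolute continuity arguments of this kind are standard for conditioned trees
and walks; see, e.g., \cite{K13}.

Section \ref{sec:pre} recalls the classical tools, Section \ref{sec:fringe}
contains the proof, and Section \ref{sec:open} poses two questions. We do not
revisit the applications in \cite{CD16} or its separate theorem on non-fringe
subtrees.

\section{Notations and Preliminaries}\label{sec:pre}

Let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$, and put
$S_m:=\xi_1+\dots+\xi_m$. For functions of these variables, $\Prob$, $\E$ and
$\Var$ always refer to the independent sequence, and
\[
\Ec[\,\cdot\,]:=\E[\,\cdot\mid S_n=n-1].
\]

\subsection{Conditional Galton-Watson trees}

The \emph{code} of a tree is its preorder degree sequence, which lists the
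numbers of children of the nodes in depth-first order. The code determines the
tree, a code of length $m$ has sum $m-1$, and no code is a proper prefix of
another. The cycle lemma says that if $m$ non-negative integers sum to $m-1$,
then exactly one of their $m$ cyclic rotations is a code. A tree $T$ with code
$(d_1,\dots,d_m)$ has $\pi(T)=\prod_i\Prob(\xi=d_i)$, and this product is
unchanged by rotation. This gives the next lemma. (See \cite[Section 15]{J12}
for all these facts.)

\begin{lemma}\label{lem:cycle}
We have $\pi(\tset_m)=\Prob(S_m=m-1)/m$. A uniformly random rotation of the code
of $\gwn$ has the law of $(\xi_1,\dots,\xi_n)$ given $S_n=n-1$.
\end{lemma}

Condition \ref{cond} forces $\Prob(\xi=0)>0$, so the span of $\xi$ is the
greatest common divisor $h$ of its support. With $\varphi$ the standard normal
density, Gnedenko's local limit theorem \cite[\S49]{GK} states that
\[
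\sup_{x\in h\Z}\Bigl|\sigma\sqrt m\,\Prob(S_m=x)
-h\,\varphi\Bigl(\frac{x-m}{\sigma\sqrt m}\Bigr)\Bigr|\to0
\qquad(m\to\infty).
\]
We need only the resulting orders of magnitude:
\begin{align}
\max_x\Prob(S_m=x)&\le\frac{C}{\sqrt{m+1}}
&&\text{for all }m\ge0,\label{eq:upper}\\
\Prob(S_m=m-1)&\ge\frac1{C\sqrt m}
&&\text{whenever the left side is positive.}\label{eq:lower}
\end{align}

\begin{lemma}\label{lem:drop}
If $Y\ge0$ is a function of at most $3n/4$ of the variables
$\xi_1,\dots,\xi_n$, then $\Ec Y\le C\,\E Y$.
\end{lemma}

\begin{proof}
Suppose that $Y$ leaves $m$ of the variables unused. Given the others, the event
$S_n=n-1$ prescribes the sum of these $m$. By \eqref{eq:upper} and
\eqref{eq:lower},
\begin{equation}\label{eq:drop}
\Ec Y\le\frac{\max_x\Prob(S_m=x)}{\Prob(S_n=n-1)}\,\E Y
\le C\sqrt{\frac n{m+1}}\;\E Y .
\end{equation}
Now use $m\ge n/4$.
\end{proof}

\subsection{Poisson Approximation}

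We use the basic lemma of the Stein-Chen method \cite{C75}, in the form given by
Barbour, Holst and Janson \cite[Lemma 1.1.1]{BHJ92}. Here
$\N_0:=\{0,1,2,\dots\}$.

\begin{lemma}\label{lem:stein}
For every $\lambda>0$ and $B\subseteq\N_0$ there is a function
$f:\N_0\to\mathbb R$ such that, for all $x\in\N_0$,
\begin{gather*}
\lambda f(x+1)-xf(x)=\ind\{x\in B\}-\Prob(\Po(\lambda)\in B),\\
|f(x)|\le\lambda^{-1/2},\qquad |f(x+1)-f(x)|\le\lambda^{-1}.
\end{gather*}
\end{lemma}

\section{Sequences of fringe subtrees}\label{sec:fringe}

In this section we prove Theorem \ref{thm:rate} and deduce the other two
theorems. Fix $k\le n/4$ and $\cA\subseteq\tset_k$. We may assume that
$\pi(\cA)>0$, since otherwise both variables in the theorem vanish. Put
\[
\lambda:=n\pi(\cA),\qquad \rho:=\Prob(S_k=k-1),\qquad q:=\pi(\cA)/\rho .
\]

Place $\xi_1,\dots,\xi_n$ on a cycle, with indices modulo $n$. \emph{Block} $i$
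consists of the positions $i,\dots,i+k-1$. Write $i\sim j$ if blocks $i$ and $j$
share a position; in particular, $i\sim i$. Define
\begin{align*}
I_i&:=\ind\{(\xi_i,\dots,\xi_{i+k-1})\text{ is the code of a tree in }\cA\},\\
J_i&:=\ind\{\xi_i+\dots+\xi_{i+k-1}=k-1\},
\end{align*}
so that $I_i\le J_i$, $\E I_i=\pi(\cA)$ and $\E J_i=\rho$. Let
\[
N:=\sum_{i=1}^nI_i,\qquad M:=\sum_{i=1}^nJ_i,\qquad
N_i:=\sum_{j:\,j\not\sim i}I_j .
\]

Given $S_n=n-1$, the cycle carries the code of a tree distributed as $\gwn$, by
Lemma \ref{lem:cycle}. Reading on from position $i$, we first see the code of
the fringe subtree of the node at that position. As no code is a proper prefix
of another, $I_i=1$ exactly when this subtree lies in $\cA$. Hence the
conditional law of $N$ is the law of $N_{\cA}(\gwn)$. Also, fringe subtrees of
equal size with different roots are disjoint, so $I_i=1$ implies $N=N_i+1$.

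\begin{lemma}\label{lem:main}
With the sum taken over ordered pairs $(i,j)$,
\begin{equation}\label{eq:main}
\dtv\bigl(N_{\cA}(\gwn),\Po(\lambda)\bigr)
\le\frac q{\sqrt\lambda}\,\Ec|M-n\rho|
+\frac q\lambda\sum_{i\sim j}\Ec[J_iI_j].
\end{equation}
\end{lemma}

\begin{proof}
Let $B\subseteq\N_0$ and take $f$ from Lemma \ref{lem:stein}. In the independent
sequence, condition on $J_i=1$ and on the variables outside block $i$. This
determines both $N_i$ and $S_n$, while $I_i=1$ has conditional probability $q$.
Thus $\Ec[I_if(N_i+1)]=q\,\Ec[J_if(N_i+1)]$, and so
\begin{equation}\label{eq:switch}
\Ec[Nf(N)]=\sum_i\Ec[I_if(N_i+1)]=q\sum_i\Ec[J_if(N_i+1)].
\end{equation}
Since $\lambda=qn\rho$, it follows that
\begin{align*}
\Ec[\lambda f(N+1)-Nf(N)]
={}&q\,\Ec[(n\rho-M)f(N+1)]\\
&+q\sum_i\Ec\bigl[J_i\bigl(f(N+1)-f(N_i+1)\bigr)\bigr].
\end{align*}
The left side equals $\Prob(N_{\cA}(\gwn)\in B)-\Prob(\Po(\lambda)\in B)$. On
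the right side, apply the two bounds on $f$ and use
$N-N_i=\sum_{j:\,j\sim i}I_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We first bound the overlaps in the independent sequence. If $i$ and $j$ are at
distance $d<k$ on the cycle, then block $i$ has $d$ positions outside block $j$.
Given the variables in block $j$, the event $J_i=1$ prescribes the sum over
these $d$ positions, so by \eqref{eq:upper} it has probability at most
$C/\sqrt{d+1}$. For each $j$ and $d$ there are at most two such $i$. Summing
over $0\le d<k$ and over $j$ gives
\begin{equation}\label{eq:overlap}
\sum_{i\sim j}\E[J_iI_j]\le C\lambda\sqrt k,\qquad
\sum_{i\sim j}\E[J_iJ_j]\le Cn\rho\sqrt k .
\end{equation}

Each product $J_iI_j$ involves at most $2k\le n/2$ variables. By Lemma
\ref{lem:drop} and \eqref{eq:overlap}, the second term of \eqref{eq:main} is at
most $Cq\sqrt k$.

For the first term, split $M$ into $M_1:=\sum_{i\le n/2}J_i$ and
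$M_2:=\sum_{i>n/2}J_i$. Each half involves at most
$\lceil n/2\rceil+k-1\le3n/4$ variables. Disjoint blocks are independent, so
$\Var M_s\le\sum_{i\sim j}\E[J_iJ_j]$ for $s=1,2$. Since
$\E M_1+\E M_2=n\rho$, Lemma \ref{lem:drop}, the Cauchy-Schwarz inequality and
\eqref{eq:overlap} give
\[
\Ec|M-n\rho|\le\sum_{s=1}^2\Ec|M_s-\E M_s|
\le C\sum_{s=1}^2\E|M_s-\E M_s|
\le C\bigl(n\rho\sqrt k\bigr)^{1/2}.
\]
As $\lambda=qn\rho$, the first term of \eqref{eq:main} is at most
$C(q\sqrt k)^{1/2}$.

Finally, $q\sqrt k\le Ck\pi(\cA)$ by \eqref{eq:lower}, and
$k\pi(\cA)\le\rho\le\min\{1,Ck^{-1/2}\}$ by Lemma \ref{lem:cycle} and
\eqref{eq:upper}. Both terms are therefore at most
$C\sqrt{k\pi(\cA)}\le Ck^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:tree} and \ref{thm:set}]
For large $n$ we have $k_n\le n/4$, so both suprema are at most
$Ck_n^{-1/4}\to0$. Statements (i)--(iii) are classical for $\Po(\lambda_n)$.
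They carry over to the counts because the total variation distance tends to
zero.
\end{proof}

\begin{remark}
The assumption $k_n=o(n)$ can be weakened to $n-k_n\to\infty$. Indeed, let
$n/4<k\le n$. The representation of the count by $N$ remains valid, and
$\lambda\le n\rho/k\le Cn^{-1/2}$. Applying \eqref{eq:drop} to each $I_i$, with
$m=n-k$, and comparing both variables with $0$, we get
\[
\dtv\bigl(N_{\cA}(\gwn),\Po(\lambda)\bigr)\le\Ec N+\lambda\le C(n-k+1)^{-1/2}.
\]
\end{remark}

\section{Open questions}\label{sec:open}

The second term of \eqref{eq:main} is $O(k\pi(\cA))$. The square root in Theorem
\ref{thm:rate} comes only from the first term, where we ignored any cancellation
in $\Ec[(n\rho-M)f(N+1)]$. Does the theorem hold with the bound $Ck\pi(\cA)$?

Our proof uses the fact that every counted subtree fills a block of fixed length
and fixed sum. This fails for non-fringe subtrees and for the general patterns
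of \cite{KV26}. Can Lemma \ref{lem:drop} also give total variation approximation
for such patterns when they do not cluster and their expected number diverges?

\end{document}
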